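# Spin-Peierls transition without phonons in weakly coupled Majumdar–Ghosh chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a translation-invariant spin-1/2 Heisenberg model on a rigid lattice can dimerize at positive temperature in every dimension $D\ge2$. The model consists of Majumdar–Ghosh chains joined by a weak exchange $J_\perp$ of either sign. The order is columnar and persists down to zero temperature. It is lost at $T_{SP}=[1+o(1)]\,E_s/[2\ln(J/|J_\perp|)]$, where $E_s$ is the exact soliton gap of one chain. Earlier soliton theories postulated an effective Ising model. Here it is derived from the quantum Hamiltonian with controlled corrections, and no molecular-field decoupling is used.

## I. Introduction

The spin-Peierls compound CuGeO$_3$ [1] raised the question of whether spin chains need the lattice in order to dimerize at positive temperature. In the standard theories a phonon drives the transition [2]. A chain with frustration $\alpha>\alpha_c\approx0.24$ is dimerized by itself at $T=0$, however, and exchange between the chains might be enough to protect this order. The corresponding Hamiltonian is

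$$
H=J\sum_{i,l}\left(\mathbf S_{i,l}\cdot\mathbf S_{i+1,l}+\alpha\,\mathbf S_{i,l}\cdot\mathbf S_{i+2,l}\right)+J_\perp\sum_{i,\langle l,l'\rangle}\mathbf S_{i,l}\cdot\mathbf S_{i,l'},\tag{1}
$$

where $l\in\mathbb Z^{D-1}$ labels the chains.

Werner and Gros [3] studied this scenario by replacing the solitons with static Ising domain walls of energy $E_s$. They added a phenomenological inter-chain coupling $\Delta_g$ and treated it as a molecular field. For constant $E_s$ they obtained ($k_B=1$)

$$
T_{SP}=\Delta_g\,e^{E_s/T_{SP}}.\tag{2}
$$

Mostovoy and Khomskii [4] found the same equation, and Todo [5] determined the corrections to the molecular field within the classical Ising model. These works assume the Ising description. For two frustrated quantum chains at $T=0$, dimer order has been found by bosonization and numerics [6].

Dimerization is proved for the ground states of the Majumdar–Ghosh chain, $\alpha=1/2$ [7,8], and of related single chains [9]. The rigorous methods for discrete symmetry breaking in Refs. [10–12] start from a classical Hamiltonian, whereas decoupled Majumdar–Ghosh chains have non-commuting terms. They also have two ground states per chain, and this degeneracy is lifted only at order $J_\perp^2$. We know of no earlier proof of dimer order in (1) with $D\ge2$, even at $T=0$.

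Here we treat (1) at $\alpha=1/2$. We use units with $J=4/3$ and write $\lambda=J_\perp$. The operator

$$
d_{i,l}=\tfrac43(-1)^i\left(\mathbf S_{i-1,l}\cdot\mathbf S_{i,l}-\mathbf S_{i,l}\cdot\mathbf S_{i+1,l}\right)
$$

has expectation $\pm1$ in the two dimer states. Let $f(T,h)$ be the free energy per spin of $H-h\sum d_{i,l}$ in the thermodynamic limit. We define the columnar order parameter and a temperature scale by

$$
\Phi(T)=-\partial_hf(T,0^+),\qquad T_*=\frac{E_s}{2\ln(1/|\lambda|)},
$$

with $E_s$ the soliton gap of Sec. II.

Our result is the following. *For each $D\ge2$ there is a $T_0>0$ such that, for every $\eta\in(0,1)$ and all sufficiently small $\lambda\neq0$,*

$$
\Phi(T)\ge1-\eta\qquad\text{for }0\le T\le(1-\eta)T_*,\tag{3}
$$

$$
\Phi(T)=0\qquad\text{for }(1+\eta)T_*\le T\le T_0.\tag{4}
$$

The proof borrows the Poisson representation of Gibbs operators [13], expansions in large space-time blocks [14], and the light-cone argument for projectors [15]. We combine them with a Peierls bound obtained directly from the gap (Sec. IV) and a determination of the soliton fugacity from odd rings (Sec. V).

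Throughout, $C$ and $c$ are positive constants independent of $\lambda$, of $\beta=1/T$ and of the volume. We use periodic boundary conditions.

## II. Soliton energy

Up to a constant, one chain has the Hamiltonian $H_0=\sum_iP_i$, where $P_i$ projects the spins $i-1,i,i+1$ onto total spin $3/2$. For an interval $I$ of at least four sites, let $H_I$ be the sum of the terms inside $I$, and let $G_I$ project onto its kernel. Let $\Pi_I^+$ and $\Pi_I^-$ project onto singlets on all even and on all odd bonds of $I$, respectively.

We use two known facts [8]:

$$
\ker H_I=\operatorname{ran}\Pi^+_I+\operatorname{ran}\Pi_I^-,\qquad H_I\ge\gamma\,(1-G_I),\tag{5}
$$

where $\gamma>0$ does not depend on $I$. The kernel has dimension at most five. Shifting a singlet by one site gives an overlap $1/2$, so

$$
\|\Pi_I^+\Pi_I^-\|\le2^{1-|I|/2}.\tag{6}
$$

Hence every unit vector in the kernel is a sum $\varphi^++\varphi^-$ with $\varphi^\pm\in\operatorname{ran}\Pi^\pm_I$ and $\|\varphi^\pm\|\le2$.

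Consider states of the infinite chain that are arbitrary in a window of $n$ sites, $n$ odd, and consist of nearest-neighbor singlets outside it. Their lowest energy $e(n)$ is non-increasing in $n$. We define

$$
E_s=\lim_{n\to\infty}e(n).
$$

On a long interval such a state is asymptotically orthogonal to both dimer patterns, so $\gamma\le E_s\le e(1)=1/2$. The numerical value is $E_s\approx0.117J$ [16]; it is not used below.

The ground-state energy $E(L)$ of a ring of odd length $L$ tends to $E_s$. Clearly $E(L)\le e(L-4)$. For the converse, take a ground state $\psi$ of the ring. By averaging, some interval $I'$ of $\lfloor\sqrt L\rfloor$ sites has $\langle H_{I'}\rangle\le CL^{-1/2}$. Then $\psi=\varphi^++\varphi^-+o(1)$ with $\varphi^\pm\in\operatorname{ran}\Pi_{I'}^\pm$.

Remove two sites from each end of $I'$ to get $I$, and set $\psi^\pm=\Pi_I^\pm\psi=\varphi^\pm+o(1)$. Both vectors are trial states for some $e(n)$, and $\|\psi^+\|^2+\|\psi^-\|^2\to1$. The terms $P_i$ inside $I$ annihilate them, and the four terms crossing its ends contribute $o(1)$. All other terms commute with $\Pi_I^\pm$, so they contribute at most $\|\Pi^+_I+\Pi^-_I\|E(L)$ in total. By (6), $E_s\le E(L)+o(1)$.

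We also need an entropy bound. For large $t$, divide the ring into intervals with lengths between $\gamma t/3$ and $\gamma t$, and drop the terms connecting them. By (5) each interval has $\operatorname{Tr}e^{-tH_I}\le6$, so $\operatorname{Tr}e^{-tH_0}\le e^{CL/t}$. Choosing $t=\sqrt\beta$ gives

$$
e^{-\beta E(L)}\le\operatorname{Tr}e^{-\beta H_0}\le e^{-(\beta-t)E(L)+CL/t},
$$

and therefore

$$
\operatorname{Tr}e^{-\beta H_0}=e^{-\beta E_s+o(\beta)}\qquad(L\text{ odd},\ c\beta\le L\le C\beta).\tag{7}
$$

## III. Contour expansion for one chain

An *insertion* is an operator $S_i^a$ or $d_i/2$ placed at a given imaginary time. Both have norm less than one. For a set $\nu$ of insertions, let $Z(\nu)$ be the time-ordered trace of $e^{-\beta H_0}$ with these operators inserted.

Set $Q_i=1-P_i$. Then $e^{-tH_0}$ is the expectation of the time-ordered product of *gates* $Q_i$ that occur at the points of independent Poisson processes of rate one.

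We write $\beta=M\tau$ with $\tau$ large and $M\ge M_0$, where the constant $M_0$ is fixed in Sec. IV. The ring is divided into $N$ blocks of $\ell$ sites, with $\ell$ the smallest odd integer above $400\tau$. A *cell* is a block times a time slab $(k\tau,(k+1)\tau)$. Distances between cells are measured in the maximum norm, and cells at distance one are neighbors. A gate belongs to the cell containing its center.

At each time $k\tau$ we insert a resolution of the identity, which we call a *test*:

- On each block $b$, choose a sign $\sigma$ and either the operator $\Pi_b^\sigma$ (passed) or $(1-\Pi_b^+-\Pi_b^-)/2$ (failed).
- Suppose two adjacent blocks pass with the same sign, and the bond joining them belongs to that pattern. Its two spins are then still untouched. On them choose the singlet projector (passed) or its complement (failed).

Each outcome is a tensor product of contractions, and the outcomes sum to the identity. A cell $x$ receives the sign $\sigma_x$ of the test at its bottom.

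A gate is *reachable* if it ends a time-ordered sequence of gates of its cell, each overlapping the next, whose first member touches one of the two outermost sites at either end of the block. A cell is *fast* if a reachable gate touches the middle third of the block. This requires a sequence of at least $j=\lfloor\ell/8\rfloor$ gates. The probability $1-p$ of being fast therefore obeys

$$
1-p\le6\,(5\tau)^j/j!\le e^{-\tau}.\tag{8}
$$

We call a cell on block $b$ *regular* if three conditions hold:

- No insertion acts in it.
- It is not fast.
- At its bottom and its top, the blocks $b-1,b,b+1$ and the tested bonds between them pass, with one common sign.

Let $B$ consist of the irregular cells and their neighbors. Its connected components are the *contours*, and the cells outside $B$ are *free*. Neighboring cells of opposite sign both lie in $B$.

In a regular cell, the earliest unreachable gate acts directly on the bottom test. It can be erased, because $Q_i\Pi^\sigma_b=\Pi_b^\sigma$. Repeating this removes all unreachable gates, after which no gate touches the middle third. If two horizontal neighbors are regular, the strip between their middle thirds is now isolated and starts in a dimer state. Its gates can be erased too.

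Free cells are thus left without gates. Write each singlet projector bordering a free cell as a ket times a bra. The spins of the free cells, with their singlet partners, then give factors of one. The rest of the trace splits into one closed tensor network per contour. Since different cells have independent gates,

$$
Z(\nu)=p^{NM}\sum_{\sigma,B}\ \prod_{Y\subset B}w(Y,\sigma,\nu).\tag{9}
$$

Here $w$ is $p^{-|Y|}$ times the network of the contour $Y$, summed over the outcomes and integrated over the gates that produce $Y$. It depends only on the insertions in $Y$ and on the signs in and next to $Y$. It need not be positive.

Since $\ell$ is odd, the construction is invariant under a shift by one block combined with $\sigma\to-\sigma$. It also applies to odd $N$, where the signs are defined only locally.

## IV. Contour weights

We first show that local excitations decay independently of one another. Take $n$ intervals $I_0$. Enlarge each in steps $I_0\subset I_1\subset\dots\subset I_r$ by two sites on either side, with $r=\lfloor\ell/4\rfloor$. Assume that no gate touches two of the $I_r$ and that no insertion touches any of them. Let $U$ be the product of the gates and insertions of one slab. We claim that

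$$
\Big\|\,\mathbb E\,U^\dagger\bigotimes(1-G_{I_0})\,U\Big\|\le\left(e^{-\gamma\tau}+e^{-\tau}\right)^n.\tag{10}
$$

Between insertions, the average is the order-preserving semigroup generated by $\mathcal LA=\sum_i(Q_iAQ_i-A)$. Put $A_j=1-G_{I_j}$ for $j<r$ and $A_r=1$. Apply $\mathcal L$ to a tensor product of such operators, one per interval. There are three kinds of gates:

- A gate inside $I_j$, $j<r$, gives $Q_iA_jQ_i-A_j=-P_i$. These terms sum to $-H_{I_j}\le-\gamma A_j$.
- Each of the four gates crossing the ends of $I_j$ gives $Q_iA_jQ_i\le Q_iA_{j+1}Q_i\le A_{j+1}$.
- Any other gate commutes with the product and gives a non-positive term.

An insertion also commutes with the product and can only decrease it. The evolution is therefore dominated by that of $n$ independent counters $j$. Each advances at rate 4 and is killed at rate $\gamma$ until it reaches $r$. A counter survives with probability at most $e^{-\gamma\tau}+(4\tau)^r/r!$. This proves (10).

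Now consider one term of $w$, with fixed outcomes and a fixed set $F$ of fast cells. In each slab keep the spins of $Y$, except those paired with a free cell, and keep all gates supported on these spins. The network is a trace of a product of slab operators $U_k$ and test operators $O_k$. The $O_k$ are contractions between the spaces of consecutive slabs. We evaluate the trace in the slab with the fewest cells. The Cauchy–Schwarz inequality and the independence of the slabs bound the term by

$$
p^{-|Y|}\,2^{\ell\lfloor|Y|/M\rfloor}\,e^{-\tau|F|/2}\prod_k\big\|\mathbb E\,U_k^\dagger O_{k+1}^\dagger O_{k+1}U_k\big\|^{1/2}.\tag{11}
$$

At least $|Y|/9$ cells of $Y$ are irregular. If $Y$ holds $n$ insertions, we can select at least $c(|Y|-n_0n)_+$ irregular cells that are at distance at least ten from each other and more than three from all insertions. Here $n_0$ is an absolute constant. Each selected cell is irregular for one of three reasons.

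(i) *It is fast.* It then contributes $e^{-\tau/2}$ to (11).

(ii) *At its top or bottom, two adjacent blocks and their bond do not pass with a common sign.* Let $I_0$ be their union and $O$ their test operator. Acting on $\varphi^\pm$ and using (6) gives $\|OG_{I_0}\|\le C2^{-\ell/2}$. Hence
$$O^\dagger O\le2(1-G_{I_0})+C2^{-\ell}.$$
Both cells below this test are irregular, so their neighbors belong to $Y$ and there is room for $I_r$. We apply (10) jointly to all such intervals in a slab. Each contributes $Ce^{-c\tau}$.

(iii) *Neither of these holds, but the top and bottom signs differ.* The middle third arrives at the top in the bottom pattern. We insert the projector onto that pattern there before using Cauchy–Schwarz, which changes nothing. By (6), the modified test on this block has norm at most $C2^{-\ell/6}$.

There are at most $C^{|Y|}$ terms. For some $c_1\in(0,\gamma]$ we thus have

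$$
|w|\le C^{|Y|}\,2^{\ell\lfloor|Y|/M\rfloor}\,\varepsilon^{4(|Y|-n_0n)_+},\qquad\varepsilon=e^{-c_1\tau/4}.
$$

Now $2^\ell\le\varepsilon^{-C}$, and for $M\ge4n_0$,

$$
\lfloor|Y|/M\rfloor\le\tfrac2M\left(|Y|-\tfrac M2\right)_+\le\tfrac2M\left[(|Y|-n_0n)_++n_0(n-2)_+\right].
$$

A sufficiently large constant $M_0\ge100n_0$ therefore gives the Peierls bound

$$
|w(Y,\sigma,\nu)|\le C^{|Y|}\,\varepsilon^{\,3(|Y|-n_0n)_+-(n-2)_+/100}.\tag{12}
$$

Gates and tests are invariant under spin rotations. Hence $w=0$ if the only insertion in $Y$ is a single spin component.

We also need the values of small contours. Let $|s\rangle$, $s=\pm$, be the dimer states of the infinite chain, and define the real function

$$
\chi_{ij}^s(t)=\langle s|S_i^z\,e^{-|t|H_0}S_j^z|s\rangle .
$$

Let $\nu$ be either one operator $d_i/2$, or a pair $S_i^a(t),S_j^b(t')$ in cells at distance at most $2n_0$. Sum $w$ over the contours of at most $2n_0$ cells that carry $\nu$ and have exterior sign $s$, including the sum over their interior signs. We claim that the two cases give

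$$
\tfrac s2+O(\varepsilon)\qquad\text{and}\qquad\delta_{ab}\,\chi^s_{ij}(t-t')+O(\varepsilon).\tag{13}
$$

To see this, center a square of side $20n_0+1$ cells on an insertion. Sum (9), without its prefactor, over all configurations that are free with sign $s$ outside the square. By (12) and the vanishing of single-spin contours, the result is the required sum up to $O(\varepsilon)$.

The same quantity can be evaluated directly. The unconstrained tests inside the square sum to the identity. By (8), we may impose or drop the condition that no cell of the square is fast, at a cost $O(e^{-\tau})$. Before the first insertion, all gates and remaining tests act trivially on $|s\rangle$. After the last one, they act trivially on $\langle s|$. In between, the disturbance spreads by at most one block per slab and does not reach the constrained tests at the sides. Averaging over the gates gives (13).

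## V. Soliton fugacity

Define $\tau_0=(16/c_1)\ln(1/|\lambda|)$, so that $\varepsilon=\lambda^4$ at $\tau=\tau_0$. We distinguish two regimes:

- **A:** $\beta\le M_0\tau_0$. We take $M=M_0$.
- **B:** $\beta>M_0\tau_0$. We take $M=\lfloor\beta/\tau_0\rfloor$, so that $\varepsilon\le\lambda^4$.

In both regimes $\tau\le2\tau_0$ and $\varepsilon\ge\lambda^8$. In regime B the bound (12) will suffice. In regime A the solitons must be summed exactly.

Call the $M_0$ cells above a block a *column*. A column is free if all its cells are free. We label a free column by the end of its block, left or right, that is unpaired within the block. These labels are translation covariant, and they alternate along consecutive free columns.

Let $X$ be the $2\times2$ matrix that exchanges the labels. Let $\mathsf W_m$ be the total weight of a run of $m$ non-free columns without insertions, as a matrix in the two adjacent labels. It is real, it vanishes for $m<3$, and $\|\mathsf W_m\|\le(C\varepsilon^3)^m$ by (12). The total weight $\mathsf Z_n$ between two free columns at distance $n$ satisfies

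$$
\sum_{n\ge0}\mathsf Z_nz^n=[1-\mathsf t(z)]^{-1},\qquad\mathsf t(z)=zX+\sum_m\mathsf W_mz^{m+1}.
$$

For $|z|\le1/\varepsilon$ we have $\mathsf t(z)=zX+O(\varepsilon^5)$. By Rouché's theorem, $\det[1-\mathsf t(z)]$ has exactly two zeros in this disc. They are simple and real, and we write them as $1/\mu_0$ and $-1/\mu_1$, with $\mu_{0,1}=1+O(\varepsilon)$. The coefficients of the two poles have rank one and equal $(1\pm X)/2+O(\varepsilon)$. Moving the Cauchy integral to $|z|=1/\varepsilon$ yields

$$
\mathsf Z_n=\mu^n\,\mathsf U\,(X+q)^n\,\mathsf V+\mathsf R_n,\qquad\mu=\frac{\mu_0+\mu_1}2,\quad q=\frac{\mu_0-\mu_1}{\mu_0+\mu_1},\tag{14}
$$

with $\mathsf U,\mathsf V=1+O(\varepsilon)$ and $\mathsf R_n=O(\varepsilon^{n+1})$. In terms of signs, $X+q$ is the transfer matrix of an Ising chain with weight $q$ per domain wall.

To find $q$, consider a ring of $N$ columns without insertions. The configurations with a free column are counted by the coefficient of $z^N$ in $-z\partial_z\ln\det[1-\mathsf t(z)]$. The others have total weight at most $(C\varepsilon^3)^N$. Therefore

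$$
\operatorname{Tr}e^{-\beta H_0}=p^{NM_0}\left[\mu_0^N+(-\mu_1)^N+O(\varepsilon^N)\right].
$$

Fix an odd constant $N$ so large that $\varepsilon^N\le e^{-\beta}$. The right side is then $2Nq[1+O(\varepsilon)]+O(e^{-\beta})$. Comparing with (7) and using $E_s\le1/2$, we find that $q>0$ for large $\beta$ and

$$
q=e^{-\beta E_s+o(\beta)}.\tag{15}
$$

The spin, motion and extent of the soliton are all included in $q$.

When insertions are present, we apply (14) in each gap between runs that carry insertions. Runs joined by factors $\mathsf R_n$ are merged into one new contour, and the adjacent factors $\mathsf U,\mathsf V$ are absorbed into its weight. The other gaps receive new Ising signs. A new contour is given the sign of the column to its left. If it covers the whole ring, we average over the two signs.

Both regimes can now be described together. A *node* is a column in regime A and a cell in regime B. Then

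$$
Z(\nu)=\text{const}\sum_{\sigma,B}q^{\,n(\sigma,B)}\prod_{Y\subset B}w(Y,\sigma,\nu),\tag{16}
$$

where $n(\sigma,B)$ counts the domain walls between nodes outside $B$, and $q=0$ in regime B. A contour is *simple* if it has at most $2n_0$ nodes and a uniform exterior sign. The weights have four properties.

**(a)** $|w|\le C^{|Y|}\varepsilon^{(|Y|-n_0n)_+-(n-2)_+/100}$, where $|Y|$ now counts nodes.

**(b)** A contour whose only insertion is one spin component has weight zero. In regime A, a contour without insertions covers the whole ring.

**(c)** The sums over simple contours are given by (13). For a pair of spins more than $2n_0$ cells apart the sum is $O(\varepsilon)$. A non-simple contour with at most $2n_0$ nodes and at most two insertions has weight $O(\varepsilon)$.

**(d)** The weights are invariant under a shift by one node along the chain combined with $\sigma\to-\sigma$.

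In regime B these properties restate Secs. III and IV. In regime A, (a) follows from (12) and the bound on $\mathsf R_n$. For (c), note that $\mathsf U-1$, $\mathsf V-1$, $\mu-1$, $\mathsf R_n$ and every additional contour cost $O(\varepsilon)$. Moreover, a run with different signs at its two ends meets all $M_0>2n_0$ slabs, so (12) supplies a factor $\varepsilon$.

## VI. Inter-chain exchange

We take $N$ even and expand $\operatorname{Tr}e^{-\beta H}$ in the Dyson series in $\lambda$. Each *vertex* $-\lambda S^a_{i,l}S^a_{i,l'}$ places one insertion on each of two chains. We use (16) on every chain and call a maximal set of contours joined by vertices a *diagram*.

Let $v\le C\ln^2(1/|\lambda|)$ be the space-time area of a node, and put $g=\lambda^2v^2$. For a diagram with $k$ nodes and $m$ vertices, the sum over the vertices gives at most

$$
(C|\lambda|vk)^m/m!\le e^k(C|\lambda|v)^m.
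$$

By (a), (b) and $\varepsilon\ge\lambda^8$, the total absolute weight on a given set of nodes is at most

$$
C^k\,\varepsilon^{(k-2n_0m)_+}\times\begin{cases}1,&m=0,\\0,&m=1,\\ g,&m=2,\\|\lambda|^{0.8m},&m\ge3.\end{cases}\tag{17}
$$

We shall use the Kotecký–Preiss theorem [17] for a gas of polymers $\pi$ with complex activities $z(\pi)$. Suppose that non-negative functions $a_1,a_2$ satisfy

$$
\sum_{\pi'\text{ incompatible with }\pi}|z(\pi')|\,e^{a_1(\pi')+a_2(\pi')}\le a_1(\pi)\quad\text{for all }\pi.\tag{18}
$$

Then the partition function is nonzero, and its logarithm is a sum over clusters of polymers. The clusters incompatible with $\pi$, weighted with $e^{\sum a_2}$, have total absolute weight at most $a_1(\pi)$.

## VII. Disordered phase

The temperatures in (4) lie in regime A, since $c_1\le E_s$. We sum over the Ising signs inside each gap between contours. A gap whose end nodes are at distance $n$ and have signs $s,s'$ gives

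$$
\tfrac12(1+q)^n\left(1+ss'e^{-n/\xi}\right),\qquad e^{-1/\xi}=\frac{1-q}{1+q}.
$$

The first term decouples the two contours. We call the second term a *link*. After extracting $(1+q)^N$ per chain, we obtain a gas of polymers consisting of diagrams joined by links. A chain without contours may carry a closed link of weight $e^{-N/\xi}$.

Divide the chains into segments of between $8\xi$ and $20\xi$ nodes. Let $a_1=a_2$ count the segments that a polymer meets. Incompatible polymers meet equal or adjacent segments. For (18) it thus suffices that $\sum|z|e^{2a_1}\le1/3$, where the sum runs over the polymers meeting a given segment.

In this sum a link has weight at most $Ce^{-3n/4\xi}$. For a diagram of $k$ nodes, the factor $e^{2a_1}$, the signs and the choice of contour ends carrying links cost $C^k$. If $T_0$ is small enough, so is $\varepsilon$, and (17) bounds the resulting sum over the diagrams through a given node by $Cg$. Closed links and rings without insertions are exponentially small in $N$.

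Root the polymer at a diagram that meets the given segment, or that lies at the left end of a link meeting it. Using a factor $e^{-n/4\xi}$ of that link, the sum over the root is at most $Cg\xi$. Now follow a spanning tree of links. Each further diagram costs at most $Cg\sum_ne^{-n/2\xi}\le Cg\xi$. The whole sum is therefore $O(g\xi)$ when $g\xi$ is small.

By (15), $\xi\le1/(2q)\le C_\eta e^{(1+\eta/2)\beta E_s}$. For $T\ge(1+\eta)T_*$ this gives

$$
g\xi\le C_\eta\,|\lambda|^{\eta/(1+\eta)}\ln^4(1/|\lambda|)\longrightarrow0 .
$$

Condition (18) thus holds for small $\lambda$.

A field $h$ adds vertices with one insertion $d_{i,l}/2$ each. By (a), the bound $Cg$ survives for complex $h$ in a small disc that does not depend on the volume. The finite-volume free energies are analytic and uniformly bounded in this disc, so $f(T,h)$ is analytic there. It is also even in $h$. This proves (4), and it shows that the dimer susceptibility is finite.

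## VIII. Effective Ising model

From now on $0<T\le(1-\eta)T_*$. Then $\varepsilon\le|\lambda|^c$, and (15) gives $q\le|\lambda|^{2+\eta}$.

By (b), a nonzero diagram with two vertices consists of two contours on adjacent chains. We call it a *dumbbell* if both contours are simple. A *rung* $e=(x,x')$ is a pair of facing nodes on adjacent chains. We anchor a dumbbell at the rung of either of its vertices, with weight $1/2$ each.

By (c), the dumbbells anchored at $e$ with exterior signs $s,s'$ sum to $u(s,s')+O(g\varepsilon)$, where

$$
u(s,s')=\tfrac32\lambda^2\sum_{i,j}\iint dt\,dt'\,\chi^s_{ij}(t-t')\,\chi_{ij}^{s'}(t-t').
$$

Here $(i,t)$ runs over the node $x$, and $(j,t')$ runs over the cells within distance $2n_0$ of the cell of $(i,t)$. Reflection about the central site of the block exchanges the two dimer states, so $u(s,s')=u(-s,-s')$. Consequently

$$
u(s,s')=u_0+\kappa ss',\qquad\kappa=\tfrac38\lambda^2\sum_{i,j}\iint dt\,dt'\left[\chi_{ij}^+(t-t')-\chi_{ij}^-(t-t')\right]^2.\tag{19}
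$$

The coupling is a sum of squares, so it favors columnar order for either sign of $\lambda$. Since $\|H_0S_j^z|s\rangle\|\le C$, we have $|\chi^+_{i,i+1}(t)-\chi^-_{i,i+1}(t)|\ge\frac14-C|t|$. Hence

$$
c\lambda^2\le\kappa\le Cg.
$$

We now multiply every configuration by

$$
1=\prod_ee^{u(\sigma_x,\sigma_{x'})}\prod_e\left[1+\left(e^{-u(\sigma_x,\sigma_{x'})}-1\right)\right]
$$

and expand the second product into *counterterms*. The objects in a configuration are then diagrams, counterterms and domain walls of weight $q$.

Each object is given a support. For a dumbbell or counterterm at $e$, it is the set of nodes within distance $4n_0$ of $e$. For any other object, it consists of its nodes and their neighbors on the same chain. Connected components of the union of the supports are called *defects*. The weight, apart from the first product above, factorizes over defects.

Consider a defect made of a single dumbbell. We reset the signs inside its two contours to the exterior values and sum over the old signs. This changes $\prod_ee^u$ by a local factor $1+O(g)$. The defect now has the same support, signs and exclusion rules as a single counterterm at $e$. The two combine to

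$$
u+O(g\varepsilon)+O(g^2)+(e^{-u}-1)=O(g\varepsilon+g^2).\tag{20}
$$

All other defects are small without cancellation. Choose $a>0$ small enough, depending on $\eta$. By (17), (c) and the bounds on $\varepsilon$ and $q$, the objects with a given support of $k$ nodes have total absolute weight at most

- $|\lambda|^{1+3ak}$ for dumbbells and counterterms,
- $|\lambda|^{2+3ak}$ for all other objects.

A defect $Y$ not covered by (20) contains two objects or one object of the second kind. Summing over all such families of objects covering $Y$ gives at most $|\lambda|^{2+2a|Y|}e^{|Y|}$. Decreasing $a$ if necessary to include (20), we arrive at the exact representation

$$
\operatorname{Tr}e^{-\beta H}=\text{const}\sum_\sigma e^{\kappa\sum_e(\sigma_x\sigma_{x'}-1)}\sum_{\{Y\}}\prod_Y\tilde w(Y,\sigma),\qquad|\tilde w|\le|\lambda|^{2+a|Y|}.\tag{21}
$$

The defects are mutually non-adjacent, and both nodes of every domain wall within a chain lie in a defect.

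Equation (21) is the microscopic counterpart of the Ising model of Refs. [3,4]. In the normalization of Ref. [3], the coupling $\Delta_g$ is the limit of $4\kappa/v$ for large cells,

$$
\Delta_g=3J_\perp^2\sum_j\int_0^\infty dt\,\left[\chi^+_{0j}(t)-\chi^-_{0j}(t)\right]^2.\tag{22}
$$

## IX. Ordered phase

We group the nodes into *boxes* of $R$ consecutive nodes along a chain, where $R$ is the odd integer nearest to $|\lambda|^{-2-a/2}$. We use tori with the same even number $N'$ of boxes in every spatial direction, and let $N'\to\infty$ at fixed $\beta$ and $\lambda$.

A box that meets no defect has a constant sign. Two such boxes that are neighbors on the same chain have equal signs. If they face each other on adjacent chains and have opposite signs, they cost

$$
e^{-2\kappa R}\le\exp(-c|\lambda|^{-a/2}).
$$

Next consider the families of defects that meet exactly a given set of $n$ boxes. They contain at least $n$ nodes. Including the sum over signs, their total absolute weight is at most

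$$
|\lambda|^{an/4}\exp\left(CnR\,|\lambda|^{2+3a/4}\right)\le\left(e\,|\lambda|^{a/4}\right)^n.
$$

All remaining rung factors in (21) are at most one.

A box is *correct* if it and all its neighbors meet no defect and have the same sign. Connected components $\Gamma$ of the other boxes, with the signs on their boundaries, are called *interfaces*. The weight factorizes over interfaces, and the two estimates above give

$$
|\rho(\Gamma)|\le\zeta^{|\Gamma|},\qquad\zeta=|\lambda|^{ca},\tag{23}
$$

uniformly in $T$. By (d), and because $R$ is odd, the weights are invariant under a shift $\theta$ by one box combined with a global sign flip.

The weights need not be positive, so we use the inductive form of the Pirogov–Sinai argument [18]. In regime B the geometry is the usual one of a slab periodic in time [10]. Call an interface *small* if its spatial diameter is less than $N'/4$. Let $Z^s(V)$ be the partition function of the small interfaces in a region $V$ with boundary sign $s$. It is the partition function of a polymer gas with activities

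$$
K(\Gamma)=\rho(\Gamma)\,\frac{Z^{-s}(V_\Gamma)}{Z^s(V_\Gamma)}=\rho(\Gamma)\,\frac{Z^{s}(\theta V_\Gamma)}{Z^s(V_\Gamma)}.\tag{24}
$$

Here $\Gamma$ has exterior sign $s$, and $V_\Gamma$ is the part of its interior with sign $-s$.

We show that $|K(\Gamma)|\le(e\zeta)^{|\Gamma|}$ by induction on the size of the interior. The two partition functions on the right of (24) involve only interfaces with smaller interiors, so (18) applies to both. Their logarithms differ only by clusters that reach the boundary of $V_\Gamma$. That boundary has at most $C|\Gamma|$ boxes, so the difference is at most $|\Gamma|$ for small $\zeta$. This closes the induction.

Now fix the interfaces that are not small, with $n$ boxes in total. The same comparison bounds the sum over the remaining interfaces by $e^{2n}|Z^+|$, where $Z^\pm$ refer to the whole torus. Summing with (23) gives

$$
\operatorname{Tr}e^{-\beta H}=\text{const}\left(Z^++Z^-+Z^{\rm large}\right),\qquad\frac{|Z^{\rm large}|}{|Z^+|}\le\exp\left(MN'^{\,D}e^{-cN'}\right)-1\longrightarrow0.\tag{25}
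$$

By symmetry, $Z^+=Z^-$.

To measure the order, we insert two probes $(1+yd_{\mathbf r})(1+yd_{\mathbf r'})$ at time $\tau/2$. The sites $\mathbf r,\mathbf r'$ are many boxes apart, and $y>0$ is a small constant independent of $\lambda$.

A defect containing a probe has a fixed position, so no factor $R$ arises in summing over it. By (a) and the estimates above, an interface containing a probe has weight at most $Cy\,\zeta^{(|\Gamma|-C)_+}$. For small $y$ and $\lambda$, condition (18) still holds. The probes change each $\ln Z^s(V)$ by at most one, so the induction continues to work with an extra factor $e^2$ in the bound on $K$. The term $Z^{\rm large}$ remains negligible.

The difference $\ln Z^s(y)-\ln Z^s(0)$ is a sum over clusters that contain or surround a probe. It converges uniformly in $\lambda$, $T$, $N'$ and the positions of the probes. As $\lambda\to0$, all activities tend to zero except those produced by one simple contour that carries a probe and nothing else. For each probe these interfaces exclude one another, and by (c) their weights sum to $sy+o(1)$. Hence

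$$
Z^s(y)/Z^s(0)=(1+sy)^2+o(1).
$$

On the torus $\langle d_{\mathbf r}\rangle=0$ by symmetry. Averaging over $s=\pm$ with (25) gives $1+y^2\langle d_{\mathbf r}d_{\mathbf r'}\rangle=1+y^2+o(1)$, that is,

$$
\langle d_{\mathbf r}d_{\mathbf r'}\rangle=1+o(1).\tag{26}
$$

The error vanishes when $N'\to\infty$ and then $\lambda\to0$, uniformly in $T\le(1-\eta)T_*$ and in all distant pairs.

Koma and Tasaki [19] proved the following for a bounded finite-range Hamiltonian and a local order parameter that is odd under a unitary symmetry. On volumes $\Lambda$ tending to infinity,

$$
\Phi^2\ge\liminf\,|\Lambda|^{-2}\Big\langle\Big(\sum_{\mathbf r\in\Lambda}d_{\mathbf r}\Big)^2\Big\rangle .
$$

Here the symmetry is a shift by one site along the chains, so (26) proves (3) for $T>0$. By concavity, $f(T,h)\le f(T,0)-(1-\eta)|h|$. Letting $T\to0$ gives (3) at $T=0$.

Finally, no order of comparable size reappears above $T_0$. Write $x=\beta h$. The pressure $-\beta f$ of one chain is analytic in $\beta$ and $x$ [20]. It is also even in $x$, so it grows by at most $Cx^2$ for $|x|\le1$ and $\beta\le1/T_0$. The inter-chain exchange changes it by at most $C|\lambda|$. Convexity then gives $\Phi\le Cx+C|\lambda|/x$, and hence $\Phi\le C|\lambda|^{1/2}$ for all $T\ge T_0$.

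Define $T_{SP}$ as the supremum of the temperatures at which $\Phi$ exceeds a fixed number in $(0,1)$. Whichever number is chosen,

$$
T_{SP}=[1+o(1)]\,\frac{E_s}{2\ln(J/|J_\perp|)}\qquad(J_\perp\to0).\tag{27}
$$

## X. Conclusions

We have shown that two-spin exchange alone produces a spin-Peierls phase in an array of Majumdar–Ghosh chains. This establishes the magnetically driven scenario of Ref. [3] in a microscopic model. The two parameters of the phenomenological theory are fixed by a single chain: $E_s$ is the limiting ground-state energy of odd rings, and $\Delta_g$ is given by (22). With these values, the molecular-field equation (2) has the same leading behavior as the exact result (27).

The proof is restricted to $\alpha=1/2$ and to small $J_\perp/J$, and we have not estimated how small. It therefore makes no quantitative statement about CuGeO$_3$. It also leaves open the order of the transition inside the narrow window around $T_*$.
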